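# A short proof of the characterisation of memory for ω-regular and BC(Σ⁰₂) objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casares and Ohlmann showed that a $\mathrm{BC}(\mathbf\Sigma^0_2)$ objective has memory at most $k$ exactly when it is recognised by a deterministic $k$-wise $\varepsilon$-completable parity automaton. They prove the difficult implication twice, for infinite and for finite games, by extracting homogeneous subtrees from a tree of signatures. We give one short construction for both cases. It reads the automaton off a strategy in an explicit game, looking at only two signatures for each pair of priorities. It also sharpens the theorem:

- games of size $\aleph_1$ determine the memory of a $\mathrm{BC}(\mathbf\Sigma^0_2)$ objective, in place of $2^{2^{\aleph_0}}$;
- for an objective given by a finite deterministic automaton, games of singly exponential size suffice, in place of triply exponential.

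Chromatic memory is covered by the same argument.

## 1 Introduction

### Context: Characterising memory by automata

Two players, Eve and Adam, build an infinite path in an edge-coloured graph, the owner of the current vertex selecting the next edge. Eve wins if the sequence of colours lies in a given language $W$, the objective. The memory of $W$ measures how many states her strategies need, in the worst case over all games that she wins.

**Memory of ω-regular objectives.** This number is finite when $W$ is ω-regular [1, 8]. For a long time it was understood only for special classes, such as Muller objectives [7] and closed objectives [6]. Ohlmann [11] characterised memory one, or positionality, through universal graphs, and Casares and Ohlmann [2] extended this to arbitrary bounds.

**ε-complete automata.** In [4], the same authors characterised positional ω-regular objectives by the possibility of adding many $\varepsilon$-transitions to an automaton without changing its language. Other descriptions of that class have since been found by Colcombet and Idir (see [9]), by Idir [9], and by Newman and Plummer [10]. These concern memory one. For general $k$, the characterisation is the main theorem of Casares and Ohlmann [3], and we know of no proof other than theirs. It implies that memory can be computed in NP, and it underlies their bound on the memory of unions.

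### Contributions

We give a self-contained proof of the main theorem of [3], stated below as Theorem 3, with two improved bounds.

1. **Infinite games.** It suffices to test memory on games of size $\aleph_1$.
2. **Finite games.** For an objective given by a finite deterministic automaton, it suffices to test games of singly exponential size. This answers the question, raised in the conclusion of [3], of whether the triply exponential bound can be lowered.

**Comparison with [3].** The difficult implication turns a memory bound into an $\varepsilon$-complete automaton. The proof in [3] first applies a structuration theorem to the product of an automaton with a graph of signatures. It then extracts a subtree of signatures all of whose nodes behave alike. For finite games this is redone with three successive extractions, one of which needs a Ramsey-type lemma on words.

We use neither the structuration theorem nor a homogeneous subtree. The new observation is that *one nested sequence of intervals of signatures is enough*. The set of moves available somewhere in an interval grows with the interval. So a routine stabilisation argument finds an interval whose moves all recur in many disjoint subintervals. With one such interval per level, the automaton has a two-line definition, and its $\varepsilon$-completeness is immediate.

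**Borrowed ideas.** Signatures go back to Streett and Emerson [13] and Walukiewicz [14]. Games in which Adam offers Eve a set of vertices come from [11, 2], and a choice between two automaton states is used in [4]. From [3] we keep the product with signatures, the counting of steps until the next accepting priority, and the reduction to simple runs. The easier implications (Sections 3.2–3.4) follow [3, 2] and are included with full proofs.

## 2 Preliminaries

Our definitions follow [3]. Fix a countable alphabet $\Sigma$, whose elements we call *letters*, and put $\Sigma_\varepsilon=\Sigma\sqcup\{\varepsilon\}$. An *objective* is a set $W\subseteq\Sigma^\omega$. A word over $\Sigma_\varepsilon$ is in $W^\varepsilon$ if it has infinitely many letters and these spell a word of $W$. An ordinal is the set of its predecessors, so $k=\{0,\dots,k-1\}$.

### 2.1 Graphs, games and memory

**Graphs.** Graphs are directed, with edges labelled in $\Sigma_\varepsilon$ unless otherwise stated. Their *size* is their number of vertices. A vertex *satisfies* $W$ if all infinite paths from it have labels in $W^\varepsilon$. A graph is *well-founded* if it has no infinite path of $\varepsilon$-edges. A *morphism* is a map on vertices that preserves labelled edges. *Trees* are rooted and have no dead ends.

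**Games and memory.** A *game* is a graph without dead ends, with an initial vertex, in which each vertex belongs to Eve or to Adam. A strategy of Eve is *winning* if every infinite play consistent with it has its label in $W^\varepsilon$.

A strategy with *memory $k$* has an initial memory state in $k$. It chooses Eve's edges from the current vertex and memory state. It updates the memory state from the previous one and the edge taken, and *never changes it along an $\varepsilon$-edge*. It is *chromatic* if the update along an edge labelled $c$ is $m\mapsto\chi(m,c)$, for a fixed map $\chi$. The objective $W$ has *(chromatic) memory $\le k$* on a class of games if Eve has such a winning strategy in each game of the class that she wins.

Our auxiliary game will have dead ends for Adam, at which he loses. This is harmless.

**Lemma 1.** *A (chromatic) memory bound for games of size at most $\mu$ remains valid if Adam's vertices may be dead ends.*

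*Proof.* Let $Z$ be Eve's attractor to the dead ends. From $Z$ she can force a dead end positionally, so assume that the initial vertex is outside $Z$. Outside $Z$, no edge of Eve enters $Z$, and each vertex of Adam has an edge avoiding $Z$. Deleting $Z$ therefore leaves a game without dead ends, which Eve wins if she wins the original one. Extend a winning strategy with memory $k$ for this game by the attractor strategy on $Z$. In the chromatic case, keep the same $\chi$. ∎

### 2.2 Automata

An *automaton* $\mathcal A$ of *index* $d=2h\ge2$ has a possibly infinite set $Q$ of states, an initial state $q_0$, and transitions $q\xrightarrow{c:y}q'$ with $c\in\Sigma_\varepsilon$ and *priority* $y<d$. A sequence of priorities *satisfies parity* if its $\liminf$ is even. A *run* is an infinite path from $q_0$, and it is *accepting* if its priorities satisfy parity. Accepting runs are required to read infinitely many letters, and the words they spell form $L(\mathcal A)$.

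An automaton is *deterministic* if it has no $\varepsilon$-transition and at most one transition for each state and letter. The languages of deterministic automata form the class $\mathrm{BC}(\mathbf\Sigma^0_2)$, and those of finite ones are the *ω-regular* languages.

**Blowups.** In a *$k$-automaton*, each state is assigned a *memory state* in $k$. It is *chromatic* if, for some map $\chi$, every transition reading $c$ from memory state $m$ leads to memory state $\chi(m,c)$. A *$k$-blowup* of $\mathcal A$ is a $k$-automaton $\mathcal B$ on $Q\times k$, with initial state in $\{q_0\}\times k$, such that:

- for every transition $q\xrightarrow{c:y}q'$ of $\mathcal A$ and every $m\in k$, it has a transition $(q,m)\xrightarrow{c:y}(q',m')$ for some $m'$;
- its $\varepsilon$-transitions preserve the memory state.

Runs of $\mathcal A$ lift to $\mathcal B$, so $L(\mathcal A)\subseteq L(\mathcal B)$.

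### 2.3 ε-completeness, universal graphs and signatures

**ε-completeness.** A $k$-automaton is *$k$-wise $\varepsilon$-complete* if, for all $i<h$ and all states $p,p'$ (possibly equal) with the same memory state,
$$p\xrightarrow{\varepsilon:2i}p'\qquad\text{or}\qquad p'\xrightarrow{\varepsilon:2i+1}p .$$
It is *$k$-wise $\varepsilon$-completable* if this can be achieved by adding $\varepsilon$-transitions, the result being an automaton with the same language.

A graph whose vertices are assigned memory states in $k$ is *$k$-wise $\varepsilon$-complete* if any two distinct vertices with the same memory state are joined by an $\varepsilon$-edge. Chromatic graphs are defined like chromatic automata.

**Universal graphs.** A graph $U$ is *$(\kappa,W)$-universal* if every tree of size $<\kappa$ whose root satisfies $W$ has a morphism to $U$ that sends the root to a vertex satisfying $W$. Our proofs work whether or not these trees may have $\varepsilon$-edges.

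**Signatures.** Given an ordinal $\lambda$, a *signature* is a tuple $s=(s(0),\dots,s(h-1))$ of ordinals below $\lambda$. Signatures are well-ordered lexicographically, and $s|i$ denotes the first $i$ coordinates of $s$. They are the vertices of a graph $S$, labelled by priorities, with edges
$$s\xrightarrow{2i}s'\iff s|i\ge s'|i,\qquad\qquad s\xrightarrow{2i+1}s'\iff s|(i+1)>s'|(i+1).$$
Thus $s\xrightarrow{d-1}s'$ means $s>s'$. The *cascade product* $\mathcal A\ltimes S$ has an edge $(q,s)\xrightarrow{c}(q',s')$ whenever $q\xrightarrow{c:y}q'$ and $s\xrightarrow{y}s'$ for some $y$. The next lemma is classical.

**Lemma 2.**

1. *Every infinite path in $S$ satisfies parity.*
2. *Let $\lambda$ be an infinite cardinal. Every priority-labelled tree of size $<\lambda$ whose branches all satisfy parity has a morphism to $S$.*

*Proof.* (1) If the $\liminf$ were $2i+1$, then from some point on $s|(i+1)$ would never increase and would decrease infinitely often.

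(2) For nodes $t,t'$, write $t\succ_i t'$ if there is a nonempty path from $t$ to $t'$ with least priority $2i+1$. This relation is well-founded. Map $t$ to the signature whose $i$-th coordinate is the $\succ_i$-rank of $t$. Along an edge of priority $y$, coordinate $i$ does not increase if $2i+1\le y$, and it decreases if $2i+1=y$. ∎

## 3 Characterisation of objectives in BC(Σ⁰₂) with memory ≤ k

In the following statement, the word "chromatic" is to be read either everywhere or nowhere.

**Theorem 3 (Casares and Ohlmann [3], with improved bounds).** *For $W\in\mathrm{BC}(\mathbf\Sigma^0_2)$ and $k\ge1$, the following conditions are equivalent.*

- **(i)** *$W$ has (chromatic) memory $\le k$ on games of size at most $\aleph_1$.*
- **(ii)** *Every automaton for $W$ has a (chromatic) $k$-wise $\varepsilon$-complete $k$-blowup that recognises $W$.*
- **(iii)** *Some deterministic (chromatic) $k$-wise $\varepsilon$-completable $k$-automaton recognises $W$. It can be chosen with $kn$ states whenever $W$ has a deterministic automaton with $n$ states.*
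- **(iv)** *For each cardinal $\kappa$, some well-founded (chromatic) $k$-wise $\varepsilon$-complete graph is $(\kappa,W)$-universal.*
- **(v)** *$W$ has (chromatic) memory $\le k$ on all games.*

*If $\Sigma$ is finite and $W$ has a deterministic automaton with $n$ states and index $d$, they are also equivalent to:*

- **(i′)** *$W$ has (chromatic) memory $\le k$ on games of size at most*
$$f=n^2\,(6kn^2+1)^{\,d\,(k^2n^2(|\Sigma|+1)+1)}.$$

Because of (v), the bounds in (i) and (i′) may be replaced by any larger ones, in particular by those of [3]. For infinite $\Sigma$, the bound in condition (i′) of [3] is uncountable, so that case falls under (i).

If $W$ is given by a nondeterministic automaton with $n$ states and index $d$, first convert it to a Büchi automaton with $O(nd)$ states. Determinisation [12] then gives $2^{O(nd\log(nd))}$ states and index $O(nd)$. So even in this case (i′) holds with a doubly exponential bound.

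**Corollary 4 (Small witnesses).** *If the language of a finite deterministic automaton over a finite alphabet does not have (chromatic) memory $\le k$, then a game of singly exponential size witnesses this.*

The proof of Theorem 3 is organised as follows. Proposition 5 shows that (v) implies (ii), and Section 3.2 that (ii) implies (iii). Section 3.3 derives (iv) from the first sentence of (iii), and Section 3.4 derives (v) from (iv). Clearly (v) implies (i) and (i′).

Conversely, assume (i) or (i′). Proposition 5 then applies to a deterministic automaton for $W$; under (i), we keep only its countably many reachable states. Section 3.2 gives the first sentence of (iii), and (v) follows.

### 3.1 Existence of k-wise ε-complete automata

**Proposition 5.** *Let $\mathcal A$ be an automaton with state set $Q$ and index $d$, and let $W\supseteq L(\mathcal A)$ be an objective. Assume one of the following.*

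- **(a)** *$W$ has (chromatic) memory $\le k$ on games of size at most $\theta^+$, where $\theta=\max(|Q|,\aleph_0)$.*
- **(b)** *$\Sigma$ is finite, $\mathcal A$ is deterministic with $n$ states, $L(\mathcal A)=W$, and (i′) holds.*

*Then $\mathcal A$ has a (chromatic) $k$-wise $\varepsilon$-complete $k$-blowup $\mathcal B$ with $L(\mathcal A)\subseteq L(\mathcal B)\subseteq W$.*

Put $P=Q\times k$ and $X=P\times\Sigma_\varepsilon\times P$. The two cases use the same construction, with parameters
$$\text{(a)}\quad r=\omega,\quad \lambda=\theta^+;\qquad\qquad\text{(b)}\quad r=6kn^2,\quad \lambda=(r+1)^{|X|+1}.$$
Let $S$ be the graph of signatures with coordinates below $\lambda$.

#### 3.1.1 Proof overview

We let Adam walk in $\mathcal A\ltimes S$. He may also offer Eve a choice between two vertices, provided that one of them is his current state with a smaller signature. Eve wins by taking that one, so she also wins with memory $k$. But then her answer cannot depend on which side Adam came from.

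Suppose that signatures $a<b$ first differ at coordinate $i$. A move from $a$ to $b$ corresponds to priority $2i$, and a move from $b$ to $a$ to priority $2i+1$. Eve's answer to the offer $\{(q,a),(q',b)\}$ thus supplies one of the two transitions that $\varepsilon$-completeness asks for.

The difficulty is to chain these moves: after going from $b$ down to $a$, Adam has no room for another odd transition. We therefore choose $a$ and $b$ so that every move available between them recurs in each of many disjoint blocks.

#### 3.1.2 A combinatorial lemma: Stable intervals

An *interval* is a set $[\alpha,\beta]$ with $\alpha\le\beta<\lambda$. For subsets of an ordered set, $J<J'$ means that every element of $J$ is below every element of $J'$.

**Lemma 6.** *Let $F$ map intervals to subsets of $X$, with $F(J)\subseteq F(I)$ whenever $J\subseteq I$. Then some interval $I$ has subintervals $J_0<J_1<\dots<J_r$ with $F(J_j)=F(I)$ for all $j\le r$.*

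When $r=\omega$, the family includes a last interval $J_\omega$.

*Proof.* **Case (a).** Here $\lambda$ is regular and uncountable, and $|X|<\lambda$. Let $Y$ be the set of $x\in X$ such that, for every $\alpha<\lambda$, we have $x\in F([\alpha,\beta])$ for some $\beta$. Regularity gives two facts. First, there is $\alpha^*<\lambda$ such that $F(I)\subseteq Y$ for every interval $I$ above $\alpha^*$. Second, for every $\alpha$ there is $\beta$ with $Y\subseteq F([\alpha,\beta])$. Choose successive intervals $J_0<J_1<\dots<J_\omega$ of the latter kind above $\alpha^*$, and let $I$ be their convex hull. Then $Y\subseteq F(J_j)\subseteq F(I)\subseteq Y$.

**Case (b).** Take the least $e$ such that some interval $I$ with $(r+1)^e$ elements has $|F(I)|<e$. It exists because $e=|X|+1$ qualifies, and it is positive. Cut $I$ into $r+1$ equal intervals $J_j$. By minimality, $|F(J_j)|\ge e-1\ge|F(I)|$, so $F(J_j)=F(I)$. ∎

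#### 3.1.3 The game

Add an element $\infty$ above all signatures. In the game $G$, Adam owns the vertices in $Q\times(S\cup\{\infty\})$, and the initial vertex is $(q_0,\infty)$. Eve owns the *offers*, which are the subsets of $Q\times S$ with one or two elements. The edges are:

- the edges of $\mathcal A\ltimes S$;
- $(q,z)\xrightarrow{\varepsilon}O$, whenever the offer $O$ contains some $(q,s)$ with $s<z$;
- $O\xrightarrow{\varepsilon}u$, for each $u\in O$.

In case (a), $G$ has size $\lambda$. In case (b), with $M=n\lambda^h\ge7n$, it has size $M+n+M(M+1)/2\le M^2=f$.

**Lemma 7.** *Eve wins $G$.*

*Proof.* When Adam moves from $(q,z)$ to an offer, Eve picks in it some $(q,s)$ with $s<z$. After the first offer, an infinite play then consists of edges of $\mathcal A\ltimes S$ and of strict decreases of the signature. Give priority $d-1$ to these decreases. The signatures now follow a path in $S$, which satisfies parity by Lemma 2. Hence infinitely many transitions of $\mathcal A$ are taken, and they form an accepting run. The label of the play is therefore in $W^\varepsilon$. ∎

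By the hypothesis and Lemma 1, Eve has a winning (chromatic) strategy $\sigma$ with memory $k$. Let $m_0$ be its initial memory state, and put $p_0=(q_0,m_0)$.

For $p=(q,m)$ and $p'=(q',m')$ in $P$, signatures $s,s'$, and $c\in\Sigma_\varepsilon$, we say that there is a *step*
$$(p,s)\overset{c}{\Longrightarrow}(p',s')$$
if, for every $z>s$, some path consistent with $\sigma$ and labelled in $\varepsilon^*c$ leads from $(q,z)$ with memory $m$ to $(q',s')$ with memory $m'$. Note that $m'=m$ if $c=\varepsilon$, and that $m'=\chi(m,c)$ if $\sigma$ is chromatic with update $\chi$.

**Lemma 8.**

1. *For each edge $(q,s)\xrightarrow{c}(q',s')$ of $\mathcal A\ltimes S$ and each $m$, there is $m'$ with $((q,m),s)\overset{c}{\Longrightarrow}((q',m'),s')$.*
2. *If $p,p'$ have the same memory state, then for all $s,s'$ we have $(p,s)\overset{\varepsilon}{\Longrightarrow}(p',s')$ or $(p',s')\overset{\varepsilon}{\Longrightarrow}(p,s)$.*
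3. *Suppose that, starting from $p_0$, we have $(p_\ell,s_\ell)\overset{c_\ell}{\Longrightarrow}(p_{\ell+1},s'_\ell)$ and $s'_\ell>s_{\ell+1}$ for all $\ell\in\mathbb N$. Then $c_0c_1\dots\in W^\varepsilon$.*

*Proof.* (1) From $(q,z)$, Adam reaches $(q,s)$ through the offer $\{(q,s)\}$, with the memory unchanged. He then takes the given edge.

(2) Write $p=(q,m)$ and $p'=(q',m)$. Adam can enter the offer $\{(q,s),(q',s')\}$ from $(q,z)$ for any $z>s$, and from $(q',z)$ for any $z>s'$. If $\sigma$ picks $(q',s')$ there in memory state $m$, we get the first step. Otherwise we get the second.

(3) Use the first step with $z=\infty$, and step $\ell+1$ with $z=s'_\ell$. The resulting paths concatenate to an infinite play consistent with $\sigma$. Its label is $c_0c_1\dots$ with some $\varepsilon$'s inserted. ∎

#### 3.1.4 Definition of $\mathcal B$

For a set $K$ of signatures, let
$$\mathrm{Occ}(K)=\{(p,c,p')\in X\mid (p,s)\overset{c}{\Longrightarrow}(p',s')\text{ for some }s,s'\in K\}.$$
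This set grows with $K$.

We treat the levels $i=0,\dots,h-1$ in turn. At level $i$ we have a tuple $w_i$ of $i$ ordinals, $w_0$ being empty. For an interval $I$, let $w_iI$ be the set of signatures $s$ with $s|i=w_i$ and $s(i)\in I$. Apply Lemma 6 to the map $I\mapsto\mathrm{Occ}(w_iI)$. With the resulting intervals, put $K^i=w_iI$ and $K^i_j=w_iJ_j$. Obtain $w_{i+1}$ by appending an element of $J_0$ to $w_i$.

The *blocks* $K^i_0<K^i_1<\dots<K^i_r$ are subsets of $K^i$, and
$$\mathrm{Occ}(K^i_j)=\mathrm{Occ}(K^i)\ \ (j\le r),\qquad\qquad K^{i+1}\subseteq K^i_0\ \ (i<h-1).\tag{$*$}$$

Pick $a_i\in K^i_0$ and $b_i\in K^i_r$. They first differ at coordinate $i$, so $a_i\xrightarrow{2i}b_i$ and $b_i\xrightarrow{2i+1}a_i$ in $S$. Let $\mathcal B$ have states $P$, initial state $p_0$, and transitions
$$
\begin{aligned}
p\xrightarrow{c:2i}p'\quad&\text{iff}\quad(p,a_i)\overset{c}{\Longrightarrow}(p',b_i),\\
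p\xrightarrow{c:2i+1}p'\quad&\text{iff}\quad(p,b_i)\overset{c}{\Longrightarrow}(p',a_i).
\end{aligned}
$$

#### 3.1.5 Correctness of $\mathcal B$

**$\mathcal B$ is a $k$-blowup of $\mathcal A$.** A transition $q\xrightarrow{c:2i}q'$ of $\mathcal A$ gives an edge $(q,a_i)\xrightarrow{c}(q',b_i)$ of $\mathcal A\ltimes S$. A transition of priority $2i+1$ gives an edge $(q,b_i)\xrightarrow{c}(q',a_i)$. In both cases Lemma 8(1) provides the required lifts. The $\varepsilon$-transitions of $\mathcal B$ preserve the memory state, and $\mathcal B$ is chromatic if $\sigma$ is, because the same holds for steps.

**$\mathcal B$ is $k$-wise $\varepsilon$-complete.** This is Lemma 8(2) with $s=a_i$ and $s'=b_i$.

**Accepting runs have labels in $W^\varepsilon$.** This last property shows both that accepting runs read infinitely many letters and that $L(\mathcal B)\subseteq W$.

Consider an accepting run $p_0\xrightarrow{c_0:y_0}p_1\xrightarrow{c_1:y_1}\cdots$, and let $2i=\liminf y_\ell$. Let $\ell_0$ be the first position from which all priorities are at least $2i$. Define the *delay* of position $\ell$ by
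$$j_\ell=\begin{cases}\ell_0-\ell&\text{if }\ell<\ell_0,\\ \min\{j\ge0\mid y_{\ell+j}=2i\}&\text{if }\ell\ge\ell_0.\end{cases}$$
Call the run *simple* if all delays are less than $r$. In case (a), every accepting run is simple.

**Lemma 9.** *Every simple accepting run of $\mathcal B$ has its label in $W^\varepsilon$.*

*Proof.* A transition with priority $2e$ or $2e+1$ comes from a step within $K^e$. By $(*)$, it is also realised by a step within any prescribed block of any level at most $e$. We can therefore choose steps $(p_\ell,s_\ell)\overset{c_\ell}{\Longrightarrow}(p_{\ell+1},s'_\ell)$ as follows:

- if $\ell<\ell_0$, take $s_\ell,s'_\ell\in K^0_{j_\ell}$;
- if $\ell\ge\ell_0$ and $j_\ell>0$, take $s_\ell,s'_\ell\in K^i_{j_\ell}$;
- if $\ell\ge\ell_0$ and $j_\ell=0$, so that $y_\ell=2i$, take $s_\ell=a_i\in K^i_0$ and $s'_\ell=b_i\in K^i_r$.

By Lemma 8(3), it remains to check that $s'_\ell>s_{\ell+1}$. If $j_\ell=0$, then $s'_\ell\in K^i_r$, while $s_{\ell+1}\in K^i_{j_{\ell+1}}$ with $j_{\ell+1}<r$. If $\ell=\ell_0-1$, then $\ell_0>0$, which forces $i>0$; so $s'_\ell\in K^0_1$, while $s_{\ell+1}\in K^i\subseteq K^0_0$. In all other cases $j_{\ell+1}=j_\ell-1$, and $s_{\ell+1}$ lies in the block just below that of $s'_\ell$. ∎

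This proves Proposition 5 in case (a). Case (b) follows from Lemma 9 and the usual lasso argument.

**Lemma 10.** *In case (b), if some accepting run of $\mathcal B$ has its label outside $W^\varepsilon$, then so does some simple accepting run.*

*Proof.* Complete $\mathcal A$ with a rejecting sink, and add a loop $\varepsilon:d-1$ at every state. Each infinite word over $\Sigma_\varepsilon$ now has a unique run, and this run satisfies parity exactly when the word is in $W^\varepsilon$. Form the synchronous product with $\mathcal B$. It has $N=kn(n+1)\le2kn^2$ vertices, and each edge carries two priorities.

The given run yields a path in the product that satisfies parity for $\mathcal B$ but not for $\mathcal A$. The edges it uses infinitely often form a strongly connected subgraph. In this subgraph, choose an edge of least $\mathcal B$-priority and an edge of least $\mathcal A$-priority. Join them within the subgraph into a closed walk of length at most $2N$. Reach this walk from the initial vertex in fewer than $N$ edges, and repeat it forever.

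The resulting run of $\mathcal B$ is accepting, its label is outside $W^\varepsilon$, and its delays are less than $3N\le r$. ∎

### 3.2 Existence of deterministic ε-completable automata

Let $\mathcal A$ be a deterministic automaton for $W$. Let $\mathcal B$ be a (chromatic) $k$-wise $\varepsilon$-complete $k$-blowup of $\mathcal A$ that recognises $W$. For each transition of $\mathcal A$ and each memory state, keep exactly one lift in $\mathcal B$. This gives a deterministic (chromatic) $k$-blowup $\mathcal D$ on $Q\times k$.

Let $\mathcal D^\varepsilon$ be $\mathcal D$ together with the $\varepsilon$-transitions of $\mathcal B$. It is $k$-wise $\varepsilon$-complete, and
$$W\subseteq L(\mathcal D)\subseteq L(\mathcal D^\varepsilon)\subseteq L(\mathcal B)=W.$$
So $\mathcal D$ is as required in (iii).

### 3.3 From deterministic ε-completable automata to universal graphs

Let $\mathcal D$ be a deterministic (chromatic) $k$-automaton for $W$, with a completion $\mathcal D^\varepsilon$. Discard the states not reachable in $\mathcal D$, and the $\varepsilon$-transitions that change the memory state. This preserves completeness and the language, and makes $\mathcal D^\varepsilon$ chromatic if $\mathcal D$ is.

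The remaining states are countable, so we number them injectively by $\iota(p)\in\omega$. Each has a loop $\varepsilon:d-1$. Indeed, completeness would otherwise give a loop $\varepsilon:d-2$, and hence an accepting run with finitely many letters.

Given $\kappa$, define $S$ using an uncountable cardinal $\lambda\ge\kappa$. Let $U$ be the subgraph of $\mathcal D^\varepsilon\ltimes S$ induced by the pairs $(p,s)$ in which the last coordinate of $s$ has the form $\omega\cdot\alpha+\iota(p)$. This restriction ensures that distinct vertices have distinct signatures. Give $(p,s)$ the memory state of $p$, so that $U$ is chromatic if $\mathcal D$ is.

**$U$ is well-founded.** By Lemma 2(1), an infinite path of $U$ projects to a path of $\mathcal D^\varepsilon$ that satisfies parity. All states are reachable, so this path reads infinitely many letters. The same projection shows that every vertex whose first component is the initial state satisfies $W$.

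**$U$ is $k$-wise $\varepsilon$-complete.** Let $(p,s)$ and $(p',s')$ be distinct vertices with the same memory state. Say that $s<s'$, with the first difference at coordinate $i$. Then $s\xrightarrow{2i}s'$ and $s'\xrightarrow{2i+1}s$. Completeness of $\mathcal D^\varepsilon$ gives $p\xrightarrow{\varepsilon:2i}p'$ or $p'\xrightarrow{\varepsilon:2i+1}p$, and hence an $\varepsilon$-edge between the two vertices.

**$U$ is $(\kappa,W)$-universal.** Let $T$ be a tree of size $<\kappa$ whose root satisfies $W$. Run $\mathcal D$ along its branches, using the loops $\varepsilon:d-1$ on $\varepsilon$-edges. This assigns a state $p_t$ to each node $t$ and a priority to each edge, and all branches satisfy parity. Lemma 2(2) provides signatures $s_t$.

Replace the last coordinate $\alpha$ of each $s_t$ by $\omega\cdot\alpha+\iota(p_t)<\lambda$. Only edges of priority $d-1$ depend on that coordinate, and the replacement preserves strict inequalities. Thus $t\mapsto(p_t,s_t)$ is a morphism to $U$, and it sends the root to a vertex satisfying $W$.

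To obtain a graph without dead ends, delete the vertices of $U$ from which no infinite path starts. All three properties persist.

### 3.4 From universal graphs to strategies

Assume (iv). Consider a game won by Eve, and let $T$ be the tree of finite plays consistent with a winning strategy. Since $T$ has no infinite $\varepsilon$-path, it carries an ordinal rank $\mathrm{rk}$ that decreases along $\varepsilon$-edges.

Contracting the $\varepsilon$-edges of $T$ gives a tree over $\Sigma$, without dead ends, whose root satisfies $W$. Map it into a graph $U$ given by (iv) for a large enough $\kappa$. We obtain a map $\varphi\colon T\to U$ that preserves letter edges, is constant along $\varepsilon$-edges, and sends the root to a vertex satisfying $W$.

On the vertices of $U$ with a given memory state, the $\varepsilon$-edges form a well-founded tournament. They therefore define a well-order, in which $u>u'$ means $u\xrightarrow{\varepsilon}u'$. For a game vertex $v$ and $m\in k$, consider the nodes $t$ ending in $v$ for which $\varphi(t)$ has memory state $m$. If there are any, let $t(v,m)$ be one that minimises $(\varphi(t),\mathrm{rk}(t))$ lexicographically.

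Eve starts in the memory state of $\varphi(\text{root})$. At her vertex $v$ with memory $m$, she plays as the winning strategy does after $t(v,m)$. When either player takes an edge $e$ from $v$, the memory becomes that of $\varphi(t(v,m)e)$. The node $t(v,m)e$ shows that $t(\cdot,\cdot)$ is defined at the new pair, so choices at other pairs are irrelevant. The memory is unchanged along $\varepsilon$-edges, and the strategy is chromatic if $U$ is.

Let $e_0e_1\dots$ be a play consistent with this strategy, and let $t_0,t_1,\dots$ be the selected nodes. By minimality, $\varphi(\text{root})\ge\varphi(t_0)$ and $\varphi(t_\ell e_\ell)\ge\varphi(t_{\ell+1})$. If $e_\ell$ is an $\varepsilon$-edge, we moreover have
$$(\varphi,\mathrm{rk})(t_\ell)>(\varphi,\mathrm{rk})(t_\ell e_\ell)\ge(\varphi,\mathrm{rk})(t_{\ell+1}).$$
So the play has infinitely many letters. For each letter edge $e_\ell$, the graph $U$ has an edge with the same letter from $\varphi(t_\ell)$ to $\varphi(t_\ell e_\ell)$. Each of the above inequalities between vertices of $U$ is an equality or an $\varepsilon$-edge. Hence the letters of the play are those of an infinite path from $\varphi(\text{root})$, and they spell a word of $W$.

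This proves (v) and completes the proof of Theorem 3. ∎

## 4 Conclusions and open questions

An $\varepsilon$-complete automaton can be read off any winning strategy with memory $k$ in a single explicit game. Whether that game is finite or infinite matters only for the size of the counters, for Lemma 6, and for the lasso argument. The consequences that [3] draws from the characterisation follow from Theorem 3 as they do there. We leave two questions about the size of witnesses.

**Finite games.** The exponent in $f$ comes from the number of levels and from the length of the descent in Lemma 6.

**Question 1.** If the language of a finite deterministic automaton has memory greater than $k$, is this always witnessed by a game of polynomial size?

**Countable games.** For infinite automata, our proof of Lemma 6 needs uncountable cofinality.

**Question 2.** Can $\aleph_1$ be replaced by $\aleph_0$ in Theorem 3(i)?
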